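\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dc}{d_{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\title{Strong laws beyond the logarithmic scale for a branching random walk among Bernoulli traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a binary branching random walk on $\Z^d$, $d\ge2$, killed by Bernoulli traps and started in the infinite trap-free cluster. The known strong law of large numbers determines its mass $N_n$ up to a factor $\exp(o(n/(\log n)^{2/d}))$. For every supercritical density of vacant sites and almost every environment, we prove that almost surely on survival $N_n$ eventually lies between $a_n(\log\log n)^{-o(1)}$ and $a_n(\log n)^{C}$, where $a_n$ is the quenched median. We show that the known growth rate holds over every two consecutive steps, and we give an exact asymptotic formula for $N_n$ with a function-valued random limit. Finally, we prove that the exact law of Kesten--Stigum or Seneta--Heyde type is false: no norming sequence, even one depending on the environment, gives $N_n$ a finite nonzero limit.
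\end{abstract}

\noindent\emph{Keywords:} branching random walk, Bernoulli traps, hard killing, strong law of large numbers, Seneta--Heyde norming.

\noindent\emph{MSC:} 60J80, 60K37, 60F15.

\section{Introduction and main results}

We study a branching random walk (BRW) whose particles split in two at every step and are killed by a static field of Bernoulli traps. \"Oz \cite{O25} proved a quenched strong law of large numbers for the logarithm of its total mass $N_n$. Our aim is to describe $N_n$ itself. We reduce the almost sure multiplicative error from $\exp(o(n/(\log n)^{2/d}))$ to a power of $\log n$. The natural final goal would be convergence of $N_n/b_n$ for a suitable sequence $b_n$. We show that this fails for every choice of $b_n$, and we prove two limit theorems that hold in its place.

\subsection{The model}

\textbf{1. Bernoulli traps.} Under $\PP$, the sites of $\Z^d$ are independently \emph{vacant} with probability $p$ and \emph{traps} otherwise. Throughout, $d\ge2$ and $p_d<p<1$, where $p_d$ is the site percolation threshold. We write $\omega$ for the environment and $\cC$ for the set of sites lying in infinite vacant clusters. Almost surely $\cC$ is a single cluster. A statement is \emph{quenched} if it holds for $\PP$-almost every $\omega$ with $0\in\cC$.

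\medskip\noindent
\textbf{2. The branching random walk.} At each step every particle, independently of the others, jumps to a uniformly chosen neighbor. It is removed if that site is a trap, and is replaced by two particles otherwise. Let $Z_n(y)$ be the number of particles at $y$ at time $n$, and let $N_n=\sum_yZ_n(y)$. We write $P^\omega_x$ and $E^\omega_x$ for the law and expectation of the process started from one particle at $x$, and omit $x$ when $x=0$. Let
\[
S=\{N_n\ge1\text{ for all }n\},\qquad \widehat P^\omega=P^\omega(\,\cdot\mid S).
\]

Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$, and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ on that ball. Put
\[
R_0=\Big[\frac{d}{\omega_d\log(1/p)}\Big]^{1/d},\qquad k(d,p)=\frac{\lambda_d}{R_0^2}.
\]
The mean $E^\omega[N_n]$ is $2^n$ times the probability that one random walk avoids the traps for $n$ steps. Antal's asymptotics for this probability \cite{A94,A95} give the quenched formula
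\begin{equation}\label{antal}
E^\omega[N_n]=2^n\exp\Big[-(k(d,p)+o(1))\frac{n}{(\log n)^{2/d}}\Big]
\end{equation}
(see \cite[Proposition 1]{O25}). The main theorem of \cite{O25} is the quenched law
\begin{equation}\label{oz}
\lim_{n\to\infty}(\log n)^{2/d}\Big(\frac{\log N_n}{n}-\log2\Big)=-k(d,p)\qquad\widehat P^\omega\text{-a.s.}
\end{equation}

\subsection{Related models and earlier work}

Laws of the form \eqref{oz} go back to Engl\"ander \cite{E08}, who proved convergence in probability for branching Brownian motion among mild Poissonian obstacles. \"Oz obtained almost sure convergence in that model \cite{O21} and convergence in probability under soft killing \cite{O24}. Engl\"ander \cite[Problem 3]{E05} asked about the population size itself, and suggested that it is a random multiple of a growth function. For finitely many types such a statement is the Kesten--Stigum theorem \cite{KS1}.

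For lattice models, Comets and Popov \cite{CP} studied recurrence in i.i.d.\ environments. Chen, Gu and Zhao \cite{CGZ} recently settled the positivity of the survival probability in Bernoulli environments, including hard killing, and proved a Yaglom theorem in the critical case. Centering at the quenched median is customary for the maximum of a BRW in random environment; see \v Cern\'y and Dalessi \cite{CD}.

For a single walk among Bernoulli traps, Ding and Xu \cite{DX} proved localization in a region of polylogarithmic volume; see also \cite{DFSX}. Their idea of removing one trap to control the tail of a local survival probability is the source of our Lemma~\ref{surgery}.

\subsection{Main results}

Let $a_n=a_n(\omega)$ be the smallest integer $a$ with $\widehat P^\omega(N_n\le a)\ge1/2$.

\begin{theorem}[Strong law for the mass]\label{t1}
There is a constant $C_d$, depending only on $d$, for which the following quenched statement holds. For every $\eps>0$, $\widehat P^\omega$-a.s.,
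\begin{equation}\label{main}
\frac{a_n}{(\log\log n)^{\eps}}\le N_n\le a_n(\log n)^{C_d}\qquad\text{for all large }n.
\end{equation}
Moreover,
\begin{equation}\label{median}
\log a_n=n\log2-(k(d,p)+o(1))\frac{n}{(\log n)^{2/d}}.
\end{equation}
\end{theorem}

Theorem~\ref{t1} contains \eqref{oz}, and its proof does not use \eqref{oz}. The next theorem is a local form of \eqref{oz}, from which \eqref{oz} follows by summation.

\begin{theorem}[Strong law for successive generations]\label{t2}
For $\PP$-a.e.\ $\omega$ with $0\in\cC$,
\[
\lim_{n\to\infty}(\log n)^{2/d}\Big(\frac12\log\frac{N_{n+2}}{N_n}-\log2\Big)=-k(d,p)\qquad\widehat P^\omega\text{-a.s.}
\]
In particular, $N_{n+1}/N_n\to2$ $\widehat P^\omega$-a.s.
\end{theorem}

The whole configuration is asymptotic to the \emph{mean} configuration started from a random signed initial measure.

\begin{theorem}[Exact law with a function-valued limit]\label{t3}
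Let $\sqrt2<\theta<2$. For $\PP$-a.e.\ $\omega$ with $0\in\cC$, there is a random $\mathcal W\in\ell^1(\cC)$ with $E^\omega[\mathcal W]=\delta_0$ such that $P^\omega$-a.s.
\[
\sum_y\Big|Z_n(y)-\sum_x\mathcal W(x)E_x^\omega[Z_n(y)]\Big|=o(\theta^n).
\]
In particular, $N_n/\sum_x\mathcal W(x)E^\omega_x[N_n]\to1$ exponentially fast, $\widehat P^\omega$-a.s.
\end{theorem}

The random function in Theorem~\ref{t3} cannot be reduced to a random number, whatever the normalization.

\begin{theorem}[No scalar norming]\label{t4}
For $\PP$-a.e.\ $\omega$ with $0\in\cC$, the following hold for every sequence $(b_n)$ of positive numbers.
\begin{itemize}
\item[(a)] If $N_n/b_n$ converges in $P^\omega$-probability to a finite random variable, then the limit is a.s.\ zero.
\item[(b)] $P^\omega\big(N_n/b_n\text{ converges to a limit in }(0,\infty)\big)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The sequence in Theorem~\ref{t4} may depend on $\omega$, so the theorem covers $b_n=E^\omega[N_n]$ and $b_n=a_n$. Thus the exact form of Engl\"ander's suggestion fails in this model for every $p\in(p_d,1)$. This is not an effect of parity, since $N_{n+1}/N_n\to2$.

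One question remains open here: we do not know whether the two logarithmic factors in \eqref{main} can be replaced by random constants for every $p$. We make no claim that $C_d$ is optimal.
\end{remark}

\subsection{Further notation and outline}

We write $|x|$ for the maximum norm, $\Lambda_r(x)=\{y\in\Z^d:|y-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. The graph distance in $\cC$ is $\dc$. Let $T$ be the transition matrix of simple random walk and $Q_A$ its restriction to $A\times A$. Let $\rho(A)$ be the norm of $Q_A$ on $\ell^2(A)$, with $\rho(\emptyset)=0$. Functions on $A$ are extended by zero. The matrix $Q=Q_\cC$ is symmetric and is a contraction on $\ell^1$ and $\ell^2$. We have $E^\omega_x[Z_n(y)]=2^nQ^n(x,y)$.

From now on we drop the superscript $\omega$, put $q=P(S)$, and let $(\cF_n)$ be the filtration of the BRW. We often use the two bounds
\begin{equation}\label{basic}
N_{n+1}\le2N_n,\qquad P_x(Z_t(y)\ge1)\ge(2d)^{-t}\quad\text{for }t=\dc(x,y).
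\end{equation}
The positive constants $c,C$ may change from line to line. They depend on $d,p$ and, in quenched estimates, on $\omega$. The letter $M$ always runs over the powers of two, and $L=\log M$. Thus $\sum_ML^{-2}<\infty$.

Section~\ref{s2} contains three general lemmas, and Section~\ref{s3} describes a typical environment. The key to Theorem~\ref{t1} is that on $[M,4M]$ the function $n\mapsto N_n$ is close to a linear space of polylogarithmic dimension. This gives the upper bound in Section~\ref{s4} and the lower bound in Section~\ref{s5}. Theorems~\ref{t2} and~\ref{t3} are proved in Section~\ref{s6}, and Theorem~\ref{t4} in Section~\ref{s7}.

\section{Preparations}\label{s2}

\subsection{Growth in a finite set}

For $A\subseteq\cC$, let $Z^A$ count the particles whose ancestral lines have stayed in $A$.

\begin{lemma}\label{finite}
Let $A\subseteq\cC$ be finite and connected, with $\rho=\rho(A)\ge3/4$.
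\begin{itemize}
\item[(a)] There is $y\in A$ such that $P_y(N_t\ge\frac12(2\rho)^t)\ge1/20$ for all $t$.
\item[(b)] For every $y\in A$, with positive $P_y$-probability $Z^A_t(y)/(2\rho)^t$ has a positive limit along even $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\psi\ge0$ be the principal eigenfunction of $Q_A$, with $\max\psi=\psi(y)=1$. Then $Y_t=(2\rho)^{-t}\langle Z_t^A,\psi\rangle$ is a martingale of mean one. The contribution of a particle at $x$ to $\langle Z^A_{t+1},\psi\rangle$ has second moment $4Q_A(\psi^2)(x)\le4\rho\psi(x)$. Hence $E_y(Y_{t+1}-Y_t)^2\le2(2\rho)^{-t-1}$, and $E_yY_t^2\le5$. Apply the Paley--Zygmund inequality and $N_t\ge(2\rho)^tY_t$.

(b) At even times $Z^A$ is a Galton--Watson process with finitely many types and bounded offspring. The types are the sites of $A$ with the parity of $y$. The mean matrix is primitive with Perron root $4\rho^2>1$. The claim is therefore the Kesten--Stigum theorem \cite{KS1}.
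\end{proof}

Call $y$ a \emph{refuge} if $\Lambda_2(y)\subseteq\cC$. We have $2\rho(\Lambda_2)=2\cos(\pi/6)=\sqrt3$. By (b), there is $c_0=c_0(d)>0$ such that for every refuge $y$ and every even $t\ge0$,
\begin{equation}\label{refuge}
P_y\big(Z_t^{\Lambda_2(y)}(y)\ge c_03^{t/2}\big)\ge c_0.
\end{equation}
In particular, the process survives inside $\Lambda_2(y)$ with probability at least $c_0$.

\subsection{A martingale decomposition}

\begin{lemma}\label{decomp}
Under $P$, let $\xi_0=\delta_0$ and $\xi_j=Z_j-2QZ_{j-1}$ for $j\ge1$. Then $\xi_j$ is supported in $\Lambda_j$, $E\xi_j=0$ for $j\ge1$, and
\[
Z_n=\sum_{j=0}^n(2Q)^{n-j}\xi_j,\qquad E\|\xi_j\|_2\le2^{(j+1)/2},\qquad E\|\xi_j\|_1\le(2j+1)^{d/2}2^{(j+1)/2}.
\]
\end{lemma}

\begin{proof}
Given $\cF_{j-1}$, the vector $Z_j$ has mean $2QZ_{j-1}$ and is a sum of at most $2^{j-1}$ independent vectors of norm at most $2$. Thus $E\|\xi_j\|_2^2\le2^{j+1}$. The rest follows by induction and the Cauchy--Schwarz inequality.
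\end{proof}

\subsection{A ratio inequality}

The next argument is classical in the theory of ratio limits; compare Kesten \cite{K63} and Kingman and Orey \cite{KO}.

\begin{lemma}\label{ratio}
Let $f,g\ge0$ be functions on $\cC$, with $f$ finitely supported. Suppose that $F(j)=\langle f,Q^{2j}g\rangle>0$ for all $j\ge0$. Then for $j\ge1$,
\[
\frac{F(j)}{F(j+1)}\le\frac{F(j-1)}{F(j)}+\frac{4d^2}{j}.
\]
\end{lemma}

\begin{proof}
With $\kappa=(2d)^{-2}$, the matrix $B=Q^2-\kappa I$ has nonnegative entries, and
\[
F(j)=\sum_{i=0}^j\binom ji\kappa^{j-i}\langle f,B^ig\rangle .
\]
Let $Y$ take the value $j-i$ with probability proportional to the $i$th term. Comparing binomial coefficients and using Jensen's inequality gives
\[
\frac{F(j-1)}{F(j)}=\frac{\mathrm E Y}{\kappa j},\qquad
\frac{F(j+1)}{F(j)}\ge\mathrm E\,\frac{\kappa(j+1)}{1+Y}\ge\frac{\kappa(j+1)}{1+\mathrm EY}.
\]
Eliminating $\mathrm EY$ proves the lemma.
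\end{proof}

\section{Almost sure environment}\label{s3}

\subsection{Site percolation}

Call $\Lambda_r(x)$ \emph{regular} if its vacant sites form at most one connected component of diameter at least $r/4$. We use the following standard estimate; see \cite{PP}, and also \cite{AP} and \cite[Section 7.4]{G}.

\begin{thma}
For $p>p_d$ there are $c,C>0$ such that for all $r\ge1$,
\[
\PP(\Lambda_r\cap\cC=\emptyset)+\PP(\Lambda_r\text{ is not regular})\le Ce^{-cr}.
\]
\end{thma}

We record its consequences. For integer $r$, if $\Lambda_r(x)$ is regular, then
\begin{equation}\label{local}
\dc(y,z)\le(2r+1)^d\qquad\text{for all }y,z\in\cC\cap\Lambda_{r/2}(x).
\end{equation}
Let $\cC^r\supseteq\cC$ be the set of sites $y$ joined by a vacant path to a site at distance $r$ from $y$. The event $\{y\in\cC^r\}$ depends only on $\Lambda_r(y)$. It implies $y\in\cC$ when $\Lambda_r(y)$ is regular and $\Lambda_{r/2}(y)$ meets $\cC$. Hence
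\begin{equation}\label{proxy}
\PP(y\in\cC^r\setminus\cC)\le Ce^{-cr}.
\end{equation}

Take $r=4\lceil(\log n)^2\rceil$. By Borel--Cantelli, almost surely for large $n$ and all $x\in\Lambda_n$, the cube $\Lambda_r(x)$ is regular and $\Lambda_{r/4}(x)$ meets $\cC$. Applying \eqref{local} at each step of a shortest lattice path gives the quenched bound
\begin{equation}\label{chem}
\max_{y\in\cC\cap\Lambda_n}\dc(0,y)\le Cn(\log n)^{2d}\qquad\text{for large }n.
\end{equation}

For a finite connected set $B\ni0$, the FKG inequality gives
\begin{equation}\label{fkg}
\PP(B\subseteq\cC)\ge p^{|B|}\,\PP(0\in\cC).
\end{equation}
By ergodicity, $\cC$ contains arbitrarily large cubes. So any two sites of $\cC$ lie in a finite connected $A\subseteq\cC$ with $\rho(A)$ as close to $1$ as we wish. The spectral theorem for $Q_A$ then gives
\begin{equation}\label{radius}
Q^{2m}(x,x)=e^{-o(m)}\qquad\text{for every }x\in\cC.
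\end{equation}

Finally, let $m=\lceil\sqrt r\,\rceil\ge2$. For $y\in3m\Z^d\cap\Lambda_r$, the events $\{\Lambda_2(y)\text{ is vacant},\ y\in\cC^m\}$ are independent. There are at least $cr$ of them, and each has probability at least $c$ by \eqref{fkg}. Together with \eqref{proxy}, this yields
\begin{equation}\label{norefuge}
\PP(\Lambda_r\text{ contains no refuge})\le Ce^{-c\sqrt r}.
\end{equation}

\subsection{Survival and local growth}

The first assertion below is known \cite{O25,CGZ}.

\begin{proposition}\label{survive}
For $\PP$-a.e.\ $\omega$ and every $x\in\cC$, we have $0<P_x(S)<1$. Moreover, $P_x$-a.s.\ on $S$, every site of $\cC$ is visited infinitely often, and $t^{-1}\log Z_t(x)\to\log2$ along even $t$.
\end{proposition}

\begin{proof}
With positive probability all particles follow one shortest path to a trap. With positive probability one particle reaches a refuge and its progeny survives there. Thus $0<P_x(S)<1$.

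Let $r$ be even. Call $z\in r\Z^d$ \emph{good} if $\Lambda_r(z)$ is regular and some $y\in\Lambda_{r/2}(z)\cap\cC^r$ has $\Lambda_2(y)$ vacant. Goodness depends only on $\Lambda_{2r}(z)$, and its probability tends to one by Theorem A and \eqref{norefuge}. Fix $r$ large. By Peierls' argument, almost surely there is no infinite connected set of bad points of $r\Z^d$, even allowing diagonal adjacency. Hence every unbounded path in $\cC$ meets $\Lambda_{r/2}(z)$ for infinitely many good $z$. For such $z$, every site of $\cC\cap\Lambda_{r/2}(z)$ is joined to the site $y$ inside $\Lambda_r(z)$. It is therefore within $\dc$-distance $(2r+1)^d$ of a refuge.

By L\'evy's zero--one law, any event $G\in\cF_\infty$ occurs a.s.\ on $\{\limsup_tP_x(G\mid\cF_t)>0\}$. Let $G$ be the event that some site is visited infinitely often. On $S$ there is an infinite line of descent. If it is bounded, $G$ occurs. If it is unbounded, the preceding paragraph, \eqref{basic} and \eqref{refuge} bound $P_x(G\mid\cF_t)$ away from zero for infinitely many $t$. So $G$ occurs a.s.\ on $S$.

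By Lemma~\ref{finite}(b) and \eqref{basic}, the progeny of a particle at $z\in\cC$ has a positive probability of visiting a given $y\in\cC$ infinitely often. L\'evy's law now shows that every site is visited infinitely often on $S$. Applied once more, at the visits to $x$, it gives $\liminf t^{-1}\log Z_t(x)\ge\log(2\rho(A))$ along even $t$, for each set $A\ni x$ as in Lemma~\ref{finite}. Let $\rho(A)\to1$, and recall that $Z_t(x)\le2^t$.
\end{proof}

\subsection{Almost sure clearings and their eigenvalues}

Put
\[
\eta=L^{-2d-8},\qquad \ell=\lceil4/\eta\rceil,\qquad \mu_r(x)=\rho(\cC\cap\Lambda_r(x)).
\]
The next lemma adapts the trap removal argument of \cite[Section 2]{DX} to eigenvalues.

\begin{lemma}\label{surgery}
For all large $M$ and all $s\ge1-L^{-1/d}$,
\[
\PP(\mu_\ell(0)\ge s)\le p^{-1}(2\ell+3)^d\,\PP(\mu_{\ell+1}(0)\ge s+\eta)+M^{-2d}.
\]
\end{lemma}

\begin{proof}
Let $R=\lceil\log L\rceil$, and call $x$ \emph{sheltered} if $\Lambda_R(x)$ is vacant. If $\Lambda_\ell$ contains more than $L^2$ sheltered sites, then $\lceil L\rceil$ of them have disjoint cubes $\Lambda_R(x)$. Since $d\ge2$, this has probability at most $[(2\ell+1)^dp^{R^d}]^{\lceil L\rceil}\le M^{-2d}$.

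Suppose that $\Lambda_\ell$ contains at most $L^2$ sheltered sites. Then every site of $\Lambda_\ell$ is within distance $2L$ of a trap. Suppose also that $\mu=\mu_\ell(0)\ge s$. Let $A=\cC\cap\Lambda_\ell$, and let $\psi\ge0$ satisfy $Q_A\psi=\mu\psi$ and $\|\psi\|_2=1$. Summing over the edges of $\Z^d$,
\[
\sum_{\{x,y\}}(\psi(x)-\psi(y))^2=2d(1-\mu)\le2dL^{-1/d}.
\]
Join each unsheltered $x$ to a trap by a path of at most $dR$ steps in $\Lambda_R(x)$. The Cauchy--Schwarz inequality gives
\[
\sum_{x\text{ unsheltered}}\psi(x)^2\le dR(2R+1)^d\cdot2dL^{-1/d}\le\tfrac12.
\]
Hence $\psi(y)\ge1/(2L)$ for some $y\in A$. Let $z_0$ be a trap with $|z_0-y|\le2L$.

Let $h=\max_{z\notin A}T\psi(z)\le1$. Then $T\psi\le\psi+h$ everywhere, and so $T^t\psi(z_0)\le th$ for all $t$. By the local central limit theorem, $T^t(z_0,y)\ge cL^{-d}$ for some $t\le2L^2$. It follows that $h\ge cL^{-d-3}$.

Let $z\notin A$ attain the maximum. It is adjacent to $A$. The test function $\psi+h\delta_z$ shows that
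\[
\rho(A\cup\{z\})\ge\frac{\mu+2h^2}{1+h^2}\ge\mu+\frac{h^2}2\ge s+\eta.
\]
Thus $\mu_{\ell+1}(0)\ge s+\eta$ in the environment $\omega^z$ obtained by declaring $z$ vacant. To finish, sum over $z\in\Lambda_{\ell+1}$ and use $\PP(\omega^z\in G)\le\PP(G)/p$, which holds for every event $G$.
\end{proof}

\begin{proposition}\label{spectrum}
There are deterministic numbers $s_M\le1$ with
\begin{equation}\label{sm}
s_M\ge1-(k(d,p)+o(1))L^{-2/d},
\end{equation}
and an exponent $\gamma=\gamma(d)$, such that the following quenched statements hold for all large $M$.
\begin{itemize}
\item[(a)] There is a finite connected $A\subseteq\cC$ with $\rho(A)\ge s_M$ and $\max_{y\in A}\dc(0,y)\le\eta M/L$.
\item[(b)] The matrix $Q_{\cC\cap\Lambda_{4M}}$ has at most $L^\gamma$ eigenvalues of modulus at least $s_M-\eta/4$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M'=ML^{-4d-10}$, $\mathcal X=5\ell\Z^d\cap\Lambda_{M'}$ and $\delta=L^2/|\mathcal X|$. Then $\delta M^d$ is at most a power of $L$, with exponent depending only on $d$. Let $s_M$ be the largest $s$ with $\PP(\mu_{\ell+1}(0)\ge s)\ge\delta$. Since $\mu_{\ell+1}(0)$ takes finitely many values, $\PP(\mu_{\ell+1}(0)>s_M)<\delta$.

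Let $B$ be the discrete Euclidean ball of radius $R=(1-\eps)R_0L^{1/d}$. By \eqref{fkg}, $\PP(B\subseteq\cC)\ge M^{-d(1-\eps)^d+o(1)}>\delta$ for large $M$. Discretizing smooth test functions gives $\rho(B)\ge1-(\lambda_d+o(1))R^{-2}$. Since $\eps>0$ is arbitrary, \eqref{sm} follows.

(a) The variables $\rho(\cC^\ell\cap\Lambda_{\ell+1}(x))$, $x\in\mathcal X$, are independent. Each is at least $s_M$ with probability at least $\delta$. So one of them is at least $s_M$, except with probability $e^{-L^2}$. By \eqref{proxy}, $\cC^\ell$ and $\cC$ agree on $\Lambda_{2M'}$, except with probability $CM^de^{-c\ell}$. Both bounds are summable in $M$. Take for $A$ a connected component of $\cC\cap\Lambda_{\ell+1}(x)$ with $\rho(A)\ge s_M$, and apply \eqref{chem} with $n=\lceil2M'\rceil$.

(b) Let $U$ be the union of the cubes $\Lambda_\ell(x)$ with $x\in\Lambda_{5M}$ and $\mu_\ell(x)\ge s_M-\eta/2$. By Lemma~\ref{surgery},
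\[
\mathbb E|U|\le(10M+1)^d(2\ell+1)^d\big[p^{-1}(2\ell+3)^d\delta+M^{-2d}\big]\le L^{\gamma-3}
\]
for a suitable $\gamma(d)$ and large $M$. By Markov's inequality and Borel--Cantelli, $|U|\le L^{\gamma-1}$ eventually.

Let $f$ be supported in $(\cC\cap\Lambda_{4M})\setminus U$, and let $f_x$ be its restriction to $\Lambda_\ell(x)$. Each edge lies in $2\ell(2\ell+1)^{d-1}$ such cubes, and each site in $(2\ell+1)^d$. Therefore
\[
2\ell(2\ell+1)^{d-1}|\langle f,Tf\rangle|=\Big|\sum_x\langle f_x,Tf_x\rangle\Big|\le(s_M-\eta/2)(2\ell+1)^d\|f\|_2^2.
\]
As $1/(2\ell)\le\eta/8$, this gives $|\langle f,Tf\rangle|\le(s_M-3\eta/8)\|f\|_2^2$. By the min--max principle, at most $2|U|$ eigenvalues have modulus at least $s_M-\eta/4$.
\end{proof}

In Sections~\ref{s4}--\ref{s6} we fix an environment with $0\in\cC$ for which \eqref{antal} and Propositions~\ref{survive} and~\ref{spectrum} hold.

\section{Proof of the upper bound}\label{s4}

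\subsection{The median}

The first lemma is a variant of the argument of Dekking and Host \cite{DH}.

\begin{lemma}\label{tail}
For all $n,t\ge0$ and $x>0$, we have $a_{n+t}\le2^ta_n$ and $P(N_n\ge xa_n)\le Cx^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $\widehat P(N_{n+t}\le2^ta_n)\ge1/2$, which is the first claim. By Proposition~\ref{survive}, $\widehat P(Z_t(0)\ge2^{t/2})\ge3/4$ for all large even $t$. Put $\beta=P(N_n>2^ta_n)$. Considering the progenies of the particles at the origin at time $t$, we get
\[
q/4\le P\big(Z_t(0)\ge2^{t/2},\ N_{n+t}\le2^ta_n\big)\le\exp(-2^{t/2}\beta).
\]
Hence $\beta\le2^{-t/2}\log(4/q)$, uniformly in $n$. This proves the second claim.
\end{proof}

Let $I_M=[M,4M]\cap\Z$. Take $A$ from Proposition~\ref{spectrum}(a) and $y$ from Lemma~\ref{finite}(a), and put $D=\dc(0,y)$. For $n\in I_M$,
\[
P\big(N_n\ge\tfrac12(2s_M)^{n-D}\big)\ge(2d)^{-D}/20.
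\]
Comparing this with Lemma~\ref{tail} and using $D\le\eta M/L$, we obtain
\begin{equation}\label{anlower}
a_n\ge(2s_M)^ne^{-C\eta M/L},\qquad n\in I_M.
\end{equation}
With \eqref{sm}, this is the lower bound in \eqref{median}. The upper bound follows from \eqref{antal}, because $q/2\le P(N_n\ge a_n)\le E[N_n]/a_n$.

\subsection{Reduction to a space of small dimension}

Write $\bar Q=Q_{\cC\cap\Lambda_{4M}}$, $\bar\rho=s_M-\eta/4$ and $J=L^\gamma$. Let $V_M$ be the space of functions on $I_M$ spanned by the functions $n\mapsto(2\rho)^n$, where $\rho$ is an eigenvalue of $\bar Q$ with $|\rho|\ge\bar\rho$. This space depends only on $\omega$ and $M$, and $\dim V_M\le J$.

\begin{proposition}\label{reduce}
For all large $M$, there is an $\cF_M$-measurable random function $f\in V_M$ such that
\[
\mathcal B_M=\{|N_n-f(n)|>a_n/4\text{ for some }n\in I_M\}
\]
has probability at most $1/M$.
\end{proposition}

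\begin{proof}
Let $\Pi$ be the spectral projection of $\bar Q$ onto the eigenvalues of modulus at least $\bar\rho$. Set $f(n)=\langle1,\Pi(2\bar Q)^{n-M}Z_M\rangle$. Up to time $4M$ the particles stay in $\Lambda_{4M}$, so Lemma~\ref{decomp} holds with $\bar Q$ in place of $Q$. Thus
\[
Z_n-\Pi(2\bar Q)^{n-M}Z_M=\sum_{j=0}^M(I-\Pi)(2\bar Q)^{n-j}\xi_j+\sum_{j=M+1}^n(2\bar Q)^{n-j}\xi_j.
\]
Since $2\bar\rho\ge3/2>\sqrt2$, the expected $\ell^2$ norm of the right side is at most $C(2\bar\rho)^n+C2^{n-M/2}$. We have $(2\bar\rho)^n\le(2s_M)^ne^{-\eta M/4}$ and $s_M\to1$. Hence \eqref{anlower} gives
\[
E|N_n-f(n)|\le CM^{d/2}\big[(2\bar\rho)^n+2^{n-M/2}\big]\le M^{-3}a_n
\]
for large $M$. Apply Markov's inequality and sum over $n\in I_M$.
\end{proof}

\subsection{Passing to the strong law}

We use Auerbach's device of maximizing a determinant. Let $e_1,\dots,e_m$ be a basis of $V_M$, and let $v_n=(e_i(n)/a_n)_{i\le m}$. Choose $n_1,\dots,n_m\in I_M$ to maximize $|\det(v_{n_1},\dots,v_{n_m})|$. By Cramer's rule, every $v_n$ is a combination of $v_{n_1},\dots,v_{n_m}$ with coefficients in $[-1,1]$. Consequently
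\[
\max_{n\in I_M}\frac{|f(n)|}{a_n}\le\sum_{i=1}^m\frac{|f(n_i)|}{a_{n_i}}\qquad\text{for every }f\in V_M.
\]
The times $n_i$ depend only on $\omega$ and $M$. By Lemma~\ref{tail}, with probability at least $1-CL^{-2}$ we have $N_{n_i}<J^2L^4a_{n_i}$ for all $i$. On this event and outside $\mathcal B_M$,
\[
\max_{n\in I_M}N_n/a_n\le\tfrac14+J\big(J^2L^4+\tfrac14\big)\le2J^3L^4.
\]
Borel--Cantelli gives the upper bound in \eqref{main}, with $C_d=3\gamma+5$. \qed

\section{Proof of the lower bound}\label{s5}

We first split $I_M$ into few blocks, on each of which the mass stays above $a_n/2$ with a fixed positive probability. We then use many particles at the origin to make this probability close to one.

\subsection{A partition of the time interval}

\begin{lemma}\label{blocks}
For all large $M$, the set $I_M$ can be partitioned into at most $L^{\gamma+3}$ blocks $B$, each satisfying
\[
P(N_n\ge a_n/2\text{ for all }n\in B)\ge q/20.
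\]
\end{lemma}

\begin{proof}
Let $f$ be as in Proposition~\ref{reduce}. Then $P(f(n)\ge3a_n/4)\ge q/2-1/M\ge q/3$. Let $\beta_n$ be the largest number with $P(f(n)\ge\beta_n)\ge q/8$. Since $f(n)$ takes finitely many values, $P(f(n)>\beta_n)<q/8$.

Take $r=\lceil L^2\rceil$ independent copies $f_1,\dots,f_r$ of $f$. Let $u_n$ be the $\lceil qr/4\rceil$th largest of $f_1(n),\dots,f_r(n)$. By Hoeffding's inequality, with probability at least $1-CMe^{-cr}>0$,
\[
3a_n/4\le u_n\le\beta_n\qquad\text{for all }n\in I_M.
\]
Fix functions $f_1,\dots,f_r\in V_M$ for which this holds, and put $G_n=\{f(n)\ge u_n\}$. Then $P(G_n)\ge q/8$. The event $G_n$ occurs exactly when fewer than $\lceil qr/4\rceil$ indices $i$ satisfy $f_i(n)>f(n)$.

Restrict $n$ to one parity class of $I_M$. There $f_i-f$ is a combination of at most $J$ exponentials with positive bases. By Rolle's theorem, such a combination either vanishes identically or has fewer than $J$ real zeros. The indicator of $\{f_i(n)>f(n)\}$ therefore changes at most $2J$ times along the class. Taking expectations,
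\[
\sum_nP(G_n\triangle G_{n+2})\le2rJ,
\]
where the sum is over consecutive pairs in the class.

Cut the class greedily into runs, starting a new run whenever this sum, taken within the current run, would exceed $q/16$. There are at most $1+32rJ/q$ runs. Each run $B$ satisfies $P(\bigcap_{n\in B}G_n)\ge q/8-q/16$. On $G_n\setminus\mathcal B_M$ we have $N_n\ge a_n/2$, and the lemma follows.
\end{proof}

\subsection{Passing to the strong law}

Fix $\eps\in(0,1)$. Let $t=t(M)$ be the smallest even integer with $2^{(1-\eps)t}\ge(\log L)^2$, and let $K=\lceil2^{(1-\eps)t}\rceil$. By Proposition~\ref{survive}, $\widehat P$-a.s.\ $Z_t(0)\ge K$ for all large $M$.

On $\{Z_t(0)\ge K\}$, select $K$ particles at the origin at time $t$. Their progenies are independent copies of the BRW. For a given block, a Chernoff bound shows that at least $qK/40$ of them satisfy the event in Lemma~\ref{blocks}, except with probability $e^{-qK/160}$. The sum of $L^{\gamma+3}e^{-qK/160}$ over $M$ is finite. By Borel--Cantelli and Lemma~\ref{tail}, $\widehat P$-a.s.\ for all large $M$ and all $n\in I_M$,
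\[
N_{n+t}\ge\frac{qK}{80}\,a_n\ge\frac q{80}\,2^{-\eps t}a_{n+t}\ge c(\log L)^{-2\eps/(1-\eps)}a_{n+t}.
\]
The times $n+t$ cover $[2M,4M]$, and $\eps$ is arbitrary. This completes the proof of Theorem~\ref{t1}. \qed

\section{Proofs of the exact laws}\label{s6}

\subsection{Proof of Theorem~\ref{t2}}

We work on $S$, where \eqref{oz} holds by Theorem~\ref{t1}. For $n\in I_M$, Lemma~\ref{decomp} gives
\[
\big|N_n-2^{n-M}\|Q^{n-M}Z_M\|_1\big|\le2^n\sum_{j>M}2^{-j}\|\xi_j\|_1.
\]
The last sum has mean at most $CM^{d/2}2^{-M/2}$, so a.s.\ it is eventually smaller than $2^{-M/3}$. For $0\le j\le3M$, put
\[
\Psi(j)=\log\|Q^jZ_M\|_1,\qquad\Phi(j)=\log\|Q^jZ_M\|_2,\qquad\lambda=k(d,p)L^{-2/d}.
\]
By \eqref{oz}, uniformly in $j$,
\begin{equation}\label{psi}
\Psi(j)=\log N_{M+j}-j\log2+O(2^{-M/4})=M\log2-(M+j)\lambda+o(M\lambda).
\end{equation}
Moreover $0\le\Psi-\Phi\le CL$, since $Q^jZ_M$ is supported in $\Lambda_{4M}$.

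The function $\Phi$ is convex, because $\|Q^jv\|_2^2=\langle Q^{j-1}v,Q^{j+1}v\rangle$. Comparing its increments with chords of length $M/4$ and using \eqref{psi}, we obtain $\Phi(j+1)-\Phi(j)=-\lambda(1+o(1))$, uniformly for $M/4\le j\le5M/2$. Let $m=\lfloor\sqrt M\rfloor$. Since $L=o(m\lambda)$, it follows that uniformly for $M/2\le j\le2M$,
\begin{equation}\label{chords}
\frac{\Psi(j)-\Psi(j+2m)}m=2\lambda(1+o(1)),\qquad
\frac{\Psi(j-2m)-\Psi(j)}m=2\lambda(1+o(1)).
\end{equation}

Let $\Delta_j=\Psi(j)-\Psi(j+2)\ge0$. Apply Lemma~\ref{ratio} with $g=1$ and with $f=Z_M$ or $f=QZ_M$. For $j\ge M/4$ it gives $e^{\Delta_j}\le e^{\Delta_{j-2}}+C/M$, and hence $\Delta_j\le\Delta_{j-2}+C/M$. So, up to errors $Cm/M=o(\lambda)$, the number $\Delta_j$ is at least the first average in \eqref{chords} and at most the second. Thus $\Delta_j=2\lambda(1+o(1))$.

By the first equality in \eqref{psi}, $\log(N_{n+2}/N_n)=2\log2-2\lambda(1+o(1))$, uniformly for $3M/2\le n\le3M$. These intervals cover all large $n$. The last assertion of the theorem follows from $N_{n+1}\le2N_n$. \qed

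\subsection{Proof of Theorem~\ref{t3}}

The construction is an infinite-dimensional version of the expansion of a multitype process along the eigenvalues that exceed the square root of the growth rate \cite{KS2}.

For smooth $\varphi$ on $[-1,1]$, we claim that
\begin{equation}\label{mult}
\|\varphi(Q)\|_{\ell^1\to\ell^1}\le C\|\varphi\|_{C^{d+2}}.
\end{equation}
Indeed, expand $\varphi=\sum_jc_j\pi_j$ in Chebyshev polynomials, where $|c_j|\le C(1+j)^{-d-2}\|\varphi\|_{C^{d+2}}$. The function $\pi_j(Q)\delta_y$ is supported in $\Lambda_j(y)$ and has $\ell^2$ norm at most one. Its $\ell^1$ norm is thus at most $(2j+1)^{d/2}$, and \eqref{mult} follows.

Choose $\sqrt2<\theta_0<\theta_1<\theta$. Let $\chi$ be smooth, with $\chi(s)=0$ for $|2s|\le\theta_0$ and $\chi(s)=1$ for $|2s|\ge\theta_1$. Put $\varphi_j(s)=(2s)^{-j}\chi(s)$ and $\widetilde\varphi_j(s)=(2s)^j(1-\chi(s))$. By \eqref{mult},
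\[
\|\varphi_j(Q)\|_{\ell^1\to\ell^1}\le C(j+1)^{d+2}\theta_0^{-j},\qquad
\|\widetilde\varphi_j(Q)\|_{\ell^1\to\ell^1}\le C(j+1)^{d+2}\theta_1^{j}.
\]
Define
\[
\mathcal W=\delta_0+\sum_{j\ge1}\varphi_j(Q)\xi_j.
\]
By Lemma~\ref{decomp}, the expected $\ell^1$ norms of the terms are summable, and $E\mathcal W=\delta_0$. Furthermore,
\[
Z_n-(2Q)^n\mathcal W=\sum_{j=1}^n\widetilde\varphi_{n-j}(Q)\xi_j-\sum_{j>n}\varphi_{j-n}(Q)\xi_j.
\]
The expected $\ell^1$ norm of the right side is at most $Cn^C\theta_1^n$. So this norm is a.s.\ $o(\theta^n)$, which is the first assertion. The second follows because $N_n=2^{n-o(n)}$ on $S$. \qed

\section{Proof that no scalar norming exists}\label{s7}

Suppose that a limit existed. Its size would be a function of the starting point, and by symmetry this function would grow subexponentially. We show that this produces a positive solution of $Qh=h$ with subexponential growth, which cannot exist.

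We use the following theorem of Boivin and Derriennic \cite{BD}. Here $\sigma_x$ denotes the shift of the environment by $x$, and $\mathbf e_1,\dots,\mathbf e_d$ are the unit vectors.

\begin{thmb}
Let $\Gamma(x+y,\omega)=\Gamma(x,\omega)+\Gamma(y,\sigma_x\omega)$ for all $x,y\in\Z^d$, and suppose that $\mathbb E|\Gamma(\mathbf e_i)|^{d+1}<\infty$ for each $i$. Then $\PP$-a.s.\ $\Gamma(x)=\sum_ix_i\,\mathbb E\Gamma(\mathbf e_i)+o(|x|)$ as $|x|\to\infty$.
\end{thmb}

By stationarity, we may restrict attention to environments in which Proposition~\ref{survive} and Theorem~\ref{t2} hold for every starting point in $\cC$.

\subsection{Changing the starting point}

Suppose that, for some $z\in\cC$, the sequence $N_n/b_n$ converges in $P_z$-probability to a finite limit $W$ with $P_z(W>0)>0$. Since $N_{n+1}/N_n\to2$ on $S$, we have $b_{n+1}/b_n\to2$.

Let $x\in\cC$ and $t=\dc(z,x)$. Condition on a history up to time $t$ in which some particle $v$ is at $x$. Condition further on the extinction of the progenies of all other particles present at time $t$, which has positive probability. The progeny of $v$ still has law $P_x$, and eventually it is the whole population. Convergence in probability is preserved by this conditioning. Hence $N_n/b_n$ converges in $P_x$-probability as well, and we again call the finite limit $W$.

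Under every $P_x$ and for every $t$,
\begin{equation}\label{smooth}
W=2^{-t}\sum_vW_v,
\end{equation}
where the sum is over the particles at time $t$ and $W_v$ is the limit for the progeny of $v$. On $S$ the site $z$ is visited infinitely often. By L\'evy's zero--one law, $\{W>0\}=S$ up to a $P_x$-null set.

Let $\mathcal E$ be the set of environments in which such a norming exists. Any two such normings have asymptotically constant ratio. One of them is the solution $b_n$ of $E_ze^{-N_n/b_n}=1-P_z(S)/2$, by convergence of Laplace transforms. So $\mathcal E$ is measurable. It is invariant under shifts and under $x\mapsto-x$. By ergodicity, part (a) follows once we exclude $\PP(\mathcal E)=1$. We assume from now on that $\PP(\mathcal E)=1$.

\subsection{The size of the limit grows subexponentially}

For $u\in\mathbb R$ and $x\in\cC$, put
\[
w_u(x)=E_x\big[1-\exp(-2^{-u}W)\big].
\]
As a function of $u$, this is continuous and strictly decreasing from $P_x(S)$ to $0$. The product $2^uw_u(x)$ is nondecreasing in $u$. By \eqref{smooth},
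\begin{equation}\label{kpp}
1-w_u(x)=E_x\prod_y\big(1-w_{u+t}(y)\big)^{Z_t(y)},\qquad w_u=Q\big(2w_{u+1}-w_{u+1}^2\big).
\end{equation}

For a refuge $y$, define $g(y)$ by $w_{g(y)}(y)=c_0/2$. By \eqref{refuge} and \eqref{kpp}, for even $t\ge0$,
\[
c_0/2\ge c_0\big[1-\exp\big(-c_03^{t/2}w_{g(y)+t}(y)\big)\big].
\]
Using monotonicity and $w\le1$, we deduce that $w_u(y)\le C3^{(g(y)-u)/2}$ for all $u$, with $C=C(d)$. For $x\in\cC$ and $D=\dc(x,y)$, \eqref{basic} and \eqref{kpp} give $w_u(x)\le(2d)^Dw_{u-D}(y)$. Hence, with $C_1=C_1(d)$,
\begin{equation}\label{wbound}
w_u(x)\le3^{(g(y)+C_1(1+\dc(x,y))-u)/2}.
\end{equation}
Taking $x$ to be a refuge and $u=g(x)$, we obtain, with $C_2=C_2(d)$,
\begin{equation}\label{lip}
|g(x)-g(y)|\le C_2(1+\dc(x,y))\qquad\text{for all refuges }x,y.
\end{equation}

For $x\in\Z^d$, let $G(x)$ be the maximum of $g$ over the refuges nearest to $x$. Put $\Gamma(x)=G(x)-G(0)$. A change of norming adds a constant to $g$, so $\Gamma$ is a function of the environment alone. It therefore satisfies the cocycle identity of Theorem B, and it is covariant under $x\mapsto-x$.

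Let $r(x)$ be the smallest integer $r\ge8$ such that $\Lambda_r(x)$ is regular and $\Lambda_{r/4}(x)$ contains a refuge. By Theorem A and \eqref{norefuge}, $r(x)$ has finite moments of all orders. In particular, $r(x)^d=o(|x|)$ a.s. The refuges nearest to $x$, or to a neighbor of $x$, lie in $\Lambda_{r(x)/2}(x)$. By \eqref{local} and \eqref{lip}, $|\Gamma(\mathbf e_i)|\le C(d)\,r(0)^d$, so Theorem B applies.

Reflection gives $\mathbb E\Gamma(\mathbf e_i)=\mathbb E\Gamma(-\mathbf e_i)$, while the cocycle identity gives $\mathbb E\Gamma(\mathbf e_i)=-\mathbb E\Gamma(-\mathbf e_i)$. Thus the mean vanishes and $G(x)=o(|x|)$.

Now apply \eqref{wbound} with $y$ a refuge nearest to $x$, and use \eqref{local} again. Almost surely, for every $\eps\in(0,1/2)$ there is $C_\eps<\infty$ such that
\begin{equation}\label{cone}
w_u(x)\le3^{(\eps|x|+C_\eps-u)/2}\qquad\text{for all }u\in\mathbb R,\ x\in\cC.
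\end{equation}

\subsection{A harmonic function}

For $u\in\Z$, let $H_u=2^uw_u$. By \eqref{kpp},
\begin{equation}\label{H}
H_u=Q\big[(1-\tfrac12w_{u+1})H_{u+1}\big].
\end{equation}
Hence $Q^jH_{u+j}$ increases with $j$. Denote its limit by $h_u$.

If $u\ge\eps|x|+C_\eps$ and $|y-x|\le i$, then \eqref{cone} gives $w_{u+i}(y)\le3^{-i/4}$. Iterating \eqref{H}, we get
\begin{equation}\label{hbound}
h_u(x)\le H_u(x)\prod_{i\ge1}\big(1-\tfrac123^{-i/4}\big)^{-1}\le C2^u\qquad\text{for }u\ge\eps|x|+C_\eps.
\end{equation}
Since $H_u$ is positive and nondecreasing in $u$, so is $h_u$. In particular, $h_u(x)$ is finite for all $u$ and $x$. By construction, $h_u=Qh_{u+1}$.

We claim that $h_u$ does not depend on $u$. Apply Lemma~\ref{ratio} with $f=\delta_x$ and $g=h_{u+2j}$, so that $F(i)=h_{u+2j-2i}(x)$. It gives
\[
\frac{h_u(x)}{h_{u-2}(x)}\le\frac{h_{u+2}(x)}{h_u(x)}+\frac{4d^2}j.
\]
Letting $j\to\infty$, we see that $m\mapsto h_{u+2m}(x)$ is log-convex. On the other hand, \eqref{radius} gives
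\[
h_{u+2m}(x)\le\frac{h_u(x)}{Q^{2m}(x,x)}=e^{o(m)}.
\]
A log-convex sequence with this bound is nonincreasing. Since $h_u$ is also nondecreasing in $u$, the claim follows.

Write $h$ for the common function. Then $h>0$ and $Qh=h$. By \eqref{hbound}, for every $\eps\in(0,1/2)$ we have $h(x)\le C'_\eps2^{\eps|x|}$ on $\cC$.

Let $\alpha_r(\omega)$ be the probability that a random walk from $0$ reaches $\{|y|=r\}$ before hitting a trap. Such a walk visits at least $r$ distinct sites, so $\mathbb E\alpha_r\le p^r$. By Borel--Cantelli, a.s.\ $\alpha_r\le p^{r/2}$ for large $r$. On $\{0\in\cC\}$, optional stopping gives
\[
h(0)\le\alpha_r\max_{y\in\cC,\,|y|=r}h(y)\le C'_\eps\big(2^\eps p^{1/2}\big)^r.
\]
For small $\eps$ the right side tends to zero, contradicting $h(0)>0$. This proves Theorem~\ref{t4}(a).

\subsection{Convergence with positive probability}

Let $G$ be the event in Theorem~\ref{t4}(b), and suppose that $P(G)>0$. Then \eqref{basic} implies $\liminf_nb_n/b_{n+t}\ge2^{-t}$ for every $t$.

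Fix $\delta>0$. By L\'evy's zero--one law and Proposition~\ref{survive}, there is a history up to some time $t$ in which a particle $v$ is at the origin, and given which $G$ has probability at least $1-\delta$. Condition on this history. Write $N_{n+t}=X_n+Y_n$, where $X_n$ counts the progeny of $v$. The processes $X$ and $Y$ are independent, and $X$ has the law of $N$ under $P$.

The process $X$ dies out with probability $1-q>0$. It follows that $Y_n/b_{n+t}$ has a finite limit, except with probability $\delta/(1-q)$. Hence $X_n/b_{n+t}$ has a finite limit, except with probability $\delta'=\delta+\delta/(1-q)$. The same is then true of $N_n/b_{n+t}$ under $P$.

If $\delta'<P(G)$, this convergence and $G$ hold for a common outcome. Thus $b_n/b_{n+t}$ converges, and its limit is at least $2^{-t}$. So $N_n/b_n$ has a finite limit with probability at least $1-\delta'$. Letting $\delta\to0$, we find that $N_n/b_n$ converges a.s.\ to a finite limit that is positive on $G$. This contradicts (a), and completes the proof of Theorem~\ref{t4}. \qed

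\end{document}
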